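# Recall Time of a One-Pattern Model of Associative Memory with Symmetric and Asymmetric Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds, valid at all times in the thermodynamic limit, on the zero-temperature synchronous dynamics of a one-pattern associative memory with Gaussian couplings of symmetry $\eta$. We show that the network can amplify its initial overlap $m_0$ with the pattern by a factor that is at most exponential in the number of flips per spin. For symmetric couplings it follows that $m(t)\le m_0e^{O(\sqrt t)}$ at every acquisition strength $J_0$, so recall takes at least of order $\log^2(1/m_0)$ steps. The transition observed numerically at $J_0=1$ is therefore not the onset of exponential growth, which occurs at no finite $J_0$. For $J_0>\sqrt{\pi/2}$ and small $\eta\ge0$, in contrast, every positive overlap is recalled in $O(\log(1/m_0))$ steps. Asymmetry thus shortens recall by a factor that diverges as $m_0\to0$.

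## 1. Introduction

An associative memory should reconstruct a stored pattern from a weak cue, and do so quickly. Equilibrium statistical mechanics cannot decide whether it does, because the answer depends on the path that the network follows. For synchronous updates in an infinitely large network, this path is described exactly by a single spin driven by Gaussian noise and by its own past.

The single-spin problem reduces to a scalar recursion when $J_{ij}$ and $J_{ji}$ are uncorrelated [1]. Otherwise the number of order parameters grows with time, and explicit solutions cover only a few steps [2, 3]. Eissfeller and Opper [4] reached longer times by Monte Carlo sampling. Singh and Dasgupta [5] applied their method to a network with one stored pattern. For symmetric couplings they found that a small overlap starts to grow at $J_0=1$, and that at $J_0=2$ every initial overlap they tested led to retrieval. They also found that recall from small overlaps can be very slow, and that asymmetry accelerates it. These findings rest on a few hundred time steps.

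Two lines of rigorous work are close to the problem. Kanoria and Montanari [6] derived the symmetric single-spin process from majority dynamics on trees. They proved that small biases are amplified when the degree, which plays the role of $J_0^2$, diverges at fixed time. Celentano, Montanari and Wu [7] and Montanari and Wu [8] bounded the overlap attainable by any iteration built from products with a symmetric coupling matrix. Their bound excludes sustained growth for $J_0<1$. For $J_0>1$ it allows exponential growth, and the best iteration achieves this. It gives a recall time of at least order $\log(1/m_0)$, and we know of no stronger bound for the network of [5].

Our main results are the following.

- For every $J_0$ and $\eta$, each fixed factor of amplification costs a fixed number of flips per spin (Theorem 1).
- For $\eta=1$, the overlap grows subexponentially at every $J_0$, and the recall time is at least of order $\log^2(1/m_0)$ (Theorem 2). An arbitrarily weak delayed self-coupling makes the total amplification bounded (Corollary 1).
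- As $\eta\to1$, the growth rate is at most of order $(1-\eta)\sqrt{\log(1/(1-\eta))}$ (Theorem 3).
- For $0\le\eta\le1/8$ and $J_0\ge3/2$, small overlaps grow exponentially. For sufficiently small $\eta$, all positive overlaps are recalled in logarithmic time (Theorem 4).

The proofs use the orthogonalization idea of [8], the Lyapunov function of Goles and Olivos [9], and Pitt's correlation inequality [10]. The main new step is a bound on the information that the network gains while only a few spins are moving.

Section 2 defines the model, and Section 3 sets up its mean-field description. Section 4 states and proves the results. Section 5 compares them with [5] and lists what remains open.

## 2. The Model

There are $N$ spins $\sigma_i=\pm1$ and a pattern of independent unbiased bits $\xi_i=\pm1$. The couplings are

$$J_{ij}=\frac{J_0}{N}\xi_i\xi_j+J^{\rm SK}_{ij}\quad(i\ne j),\qquad J_{ii}=0,\tag{1}$$

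with $J_0>0$. The pairs $(J^{\rm SK}_{ij},J^{\rm SK}_{ji})$, $i<j$, are independent centred Gaussian vectors with variances $1/N$ and covariance $\eta/N$, where $-1\le\eta\le1$. The update rule is

$$\sigma_i(t+1)=\operatorname{sgn}\Big(\sum_jJ_{ij}\sigma_j(t)\Big).\tag{2}$$

Initially $\sigma_i(0)=\xi_i$ with probability $(1+m_0)/2$, independently across sites and of $J^{\rm SK}$. We assume $0<m_0<1$.

As in [5], the limit $N\to\infty$ is taken first. We study three quantities.

1. The *overlap* $m(t)$ is the limit of $N^{-1}\sum_i\xi_i\sigma_i(t)$.
2. The *flip rate* $f(t)$, $t\ge2$, is the limiting fraction of sites with $\sigma_i(t)\ne\sigma_i(t-2)$. The lag is two because symmetric synchronous dynamics ends in cycles of length at most two [9]. The number of flips per spin is $F(t)=\sum_{s=2}^tf(s)$, with $F(0)=F(1)=0$.
3. The *recall time* at level $\theta\in(0,1)$ is $\tau_\theta=\inf\{t:m(t)\ge\theta\}$. It may be infinite.

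## 3. Dynamical Mean-Field Theory

Let $(\xi,\sigma(0))$ have the law of $(\xi_i,\sigma_i(0))$, and let $\phi(0),\phi(1),\dots$ be an independent centred Gaussian sequence. Write $\langle\cdot\rangle$ for the average and $\|X\|=\langle X^2\rangle^{1/2}$. The effective process of [4, 5] is

$$\sigma(t+1)=\operatorname{sgn}h(t),\qquad h(t)=y(t)+U(t),\tag{3}$$

$$y(t)=J_0m(t)\xi+\phi(t),\qquad U(t)=\eta\sum_{s<t}K(t,s)\sigma(s).$$

Its parameters satisfy

$$m(t)=\langle\xi\sigma(t)\rangle,\qquad C(t,s)=\langle\sigma(t)\sigma(s)\rangle=\langle\phi(t)\phi(s)\rangle,\tag{4}$$

$$Q(t,s):=\langle\sigma(t)\phi(s)\rangle=\sum_{r<t}K(t,r)C(r,s).\tag{5}$$

Equation (5) for $s<t$ defines $K(t,\cdot)$. It says that $\sum_rK(t,r)\phi(r)$ is the orthogonal projection of $\sigma(t)$ on the span of $\phi(0),\dots,\phi(t-1)$. It then holds for all $s$, since the part of $\phi(s)$ orthogonal to that span is independent of $\sigma(t)$.

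Differentiating the Gaussian density shows that $K(t,s)$ is the derivative of $\langle\sigma(t)\rangle$ with respect to a constant added to $\phi(s)$, with the parameters held fixed. A spin has correlation at most $\sqrt{2/\pi}$ with any standard Gaussian, so (4) gives

$$|Q(t,s)|\le\sqrt{2/\pi},\qquad\|U(t)\|=|\eta|\,\Big\|\sum_rK(t,r)\phi(r)\Big\|\le|\eta|\sqrt{2/\pi}.\tag{6}$$

Let $V_t$ be the linear span of $\sigma(0),\dots,\sigma(t)$. Let $\rho_t$ be the distance from $\sigma(t)$ to $V_{t-1}$, with $\rho_0=1$. By (4), $\rho_t$ is also the conditional standard deviation of $\phi(t)$ given its past. If $\rho_t>0$, then $\sigma(t+1)$ is not determined by the earlier spins, so $\rho_{t+1}>0$. Thus all the matrices $C$ are invertible, the process is well defined, and $h(t)$ has a density.

**Proposition 1.** *For each fixed $t$, the overlap and the flip rate of the network (2) converge in probability to $\langle\xi\sigma(t)\rangle$ and $\mathbb P(\sigma(t)\ne\sigma(t-2))$.*

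*Proof.* This is a standard consequence of the Master Theorem of Yang [11, Section 2], which we first state. Let $B$ be an $N\times N$ matrix of independent $\mathcal N(0,1/N)$ entries. Start from vectors with i.i.d. Gaussian entries. Apply a fixed number of multiplications by $B$ or $B^{\mathsf T}$ and of polynomially bounded coordinatewise maps, which may be discontinuous. Then empirical averages of polynomially bounded functions of the coordinates converge almost surely to averages in a single-site model.

In that model $Bx$ is represented by $\beta_x+\sum_zc_{xz}z$, where the sum runs over the vectors $z$ previously multiplied by $B^{\mathsf T}$. The $\beta_x$ are centred Gaussians with $\langle\beta_x\beta_{x'}\rangle=\langle xx'\rangle$. The $c_{xz}$ are the coefficients of the linear regression of $x$ on the Gaussians $\beta'_z$ attached to $B^{\mathsf T}z$. The same rule holds with $B$ and $B^{\mathsf T}$ exchanged. The families $\beta$, $\beta'$ and the initial variables are independent.

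Off the diagonal we may write $J^{\rm SK}=aB+bB^{\mathsf T}$, with $a^2+b^2=1$ and $2ab=\eta$. We may also generate $\xi$ and $\sigma(0)$ by thresholding Gaussian vectors. Consider the auxiliary iteration

$$\tilde h(t)=J_0m(t)\xi+(aB+bB^{\mathsf T})\tilde\sigma(t),\qquad\tilde\sigma(t+1)=\operatorname{sgn}\tilde h(t),$$

with $\tilde\sigma(0)=\sigma(0)$ and with the deterministic numbers $m(t)$. Put $\phi=a\beta+b\beta'$. The regression coefficients of the spin on $\beta$ and $\beta'$ are $aK$ and $bK$. The memory term therefore has kernel $2abK=\eta K$, and the single-site model is (3).

Suppose inductively that the true and auxiliary states differ at $o(N)$ sites at time $t$. Their fields then differ by $o(\sqrt N)$ in Euclidean norm. This is because $B$ has bounded operator norm, the omitted diagonal tends to zero uniformly, and the overlap tends to $m(t)$. Since $h(t)$ has no atom at zero, the states differ at $o(N)$ sites at time $t+1$. ∎

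Multiplying $\sigma$ and $\phi$ by $\xi$ leaves $m$, $C$, $K$, $f$ and $|h|$ unchanged. We may therefore set $\xi=1$ when convenient.

**Lemma 1.** *Let $\eta\ge0$ and $\xi=1$. Then $K$, $C$ and $m$ are nonnegative, and*

$$\langle\operatorname{sgn}(\phi(t)+U(t))\rangle\ge0,\qquad\mathbb P(|h(t)|\le u)\le u\quad(u\ge0).\tag{7}$$

*Proof.* Suppose that $K$, $C$ and $m$ are nonnegative up to time $t$. Then $U(t)$ and $\sigma(t+1)$ are nondecreasing functions of $\sigma(0)$ and of the inputs $y(s)$. Hence $K(t+1,\cdot)\ge0$.

Keep $K$ and $C$ fixed, lower every $m(s)$ to zero, and replace $\sigma(0)$ by an unbiased spin lying below it. This lowers $\phi(t)+U(t)$ to a variable with a symmetric continuous law. The first inequality in (7) follows, and with it $m(t+1)\ge0$.

Pitt's theorem [10] states that bounded nondecreasing functions of a Gaussian vector with nonnegative covariances have nonnegative covariance. Writing $\sigma(0)$ as an increasing function of an independent Gaussian, we get $C(t+1,s)\ge m(t+1)m(s)\ge0$. This completes the induction.

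Finally, write $\phi(s)=C(s,t)\phi(t)+\phi^\perp(s)$ for $s<t$, where $\phi^\perp$ is independent of $\phi(t)$. Given $\phi^\perp$ and $\sigma(0)$, the difference $h(t)-\phi(t)$ is nondecreasing in $\phi(t)$. The event $|h(t)|\le u$ therefore confines $\phi(t)$ to an interval of length $2u$. Its probability is at most $2u/\sqrt{2\pi}\le u$. ∎

## 4. Bounds on the Growth of the Overlap

Throughout this section,

$$A=2\sqrt{1+J_0^2},\qquad\text{and }\delta\in(0,\tfrac14]\text{ is fixed so that }64J_0^2\,\delta\log(1/\delta)\le1.$$

Neither constant depends on $\eta$, $m_0$ or $t$.

**Theorem 1.** *For all $\eta\in[-1,1]$, $J_0$, $m_0$ and $t$,*

$$|m(t)|\le m_0\,A^{1+F(t)/\delta}.\tag{8}$$

*Proof.* Here we keep $\xi$ random. The idea is that the field $y$ is a noisy observation of $\xi$, and that the information it carries can grow only by a bounded factor while most spins stay still.

*Step 1: the posterior mean of $\xi$.* Define $q_t$ by

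$$\sqrt{q_t}=\max\{\langle\xi v\rangle:\ v\in V_t,\ \|v\|=1\}.$$

Then $q_0=m_0^2$, the sequence $q_t$ is nondecreasing, and $m(t)^2\le q_t$.

Let $\mathcal F_t$ be generated by $\sigma(0),y(0),\dots,y(t-1)$. The spins up to time $t$ are $\mathcal F_t$-measurable, and $M_t=\langle\xi\mid\mathcal F_t\rangle$ is a martingale.

Apply Gram–Schmidt to $\sigma(0),\sigma(1),\dots$ to obtain orthonormal variables $u_s$. Put $\alpha_s=\langle\xi u_s\rangle$, so that $q_t=\sum_{s\le t}\alpha_s^2$. By (4), the same triangular transformation maps the $y(s)$ to $J_0\alpha_s\xi+z_s$, with independent standard Gaussians $z_s$. Bayes' rule gives

$$M_t=\tanh\Big(\sigma(0)\operatorname{artanh}m_0+\sum_{s<t}J_0\alpha_s(J_0\alpha_s\xi+z_s)\Big).$$

Let $W$ be an independent Brownian motion, and put

$$\widetilde M(\gamma)=\tanh\big(\sigma(0)\operatorname{artanh}m_0+\gamma\xi+W_\gamma\big).$$

The sequence $(M_t)_{t\ge1}$ has the law of $(\widetilde M(J_0^2q_{t-1}))_{t\ge1}$. The process $\widetilde M$ is the posterior mean of $\xi$ given $\sigma(0)$ and the path $\gamma\xi+W_\gamma$. It is therefore a continuous martingale, with quadratic variation $(1-\widetilde M^2)^2d\gamma\le d\gamma$. Hence

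$$\|M_t\|^2\le m_0^2+J_0^2q_{t-1}\le(1+J_0^2)\,q_{t-1}\qquad(t\ge1).\tag{9}$$

For $1\le t_1\le t_2$, put $X=M_{t_2}-M_{t_1}$ and $w=J_0^2q_{t_2}$. The bound on the quadratic variation gives $\langle e^{\lambda X}\rangle\le e^{\lambda^2w/2}$. Averaging over a centred Gaussian $\lambda$ of variance $1/(2w)$ yields $\langle e^{X^2/(4w)}\rangle\le\sqrt2$. Jensen's inequality, applied conditionally on an event $E$ of probability $p$, now gives

$$\langle X^2\mathbf 1_E\rangle\le4wp\log(\sqrt2/p).$$

The right side is increasing for $p\le1/2$. By the choice of $\delta$,

$$\langle X^2\mathbf 1_E\rangle\le8w\,\delta\log(1/\delta)\le\tfrac18q_{t_2}\qquad\text{whenever }\mathbb P(E)\le2\delta.\tag{10}$$

*Step 2: a time window with few flips.* Suppose that $F(t_2)-F(t_1)\le\delta$. We claim that

$$\sqrt{q_{t_2}}\le A\sqrt{q_{t_1-1}}.\tag{11}$$

Let $S$ be the event that $\sigma(s)\ne\sigma(s-2)$ for some $s$ with $t_1<s\le t_2$. Then $\mathbb P(S)\le\delta$. Outside $S$, every spin in the window equals $\sigma(t_1)$ or $\sigma(t_1-1)$. So each unit vector $v\in V_{t_2}$ agrees outside $S$ with some $v_0\in V_{t_1}$.

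The norm of $v_0$ may be much larger than one. To handle this, we discard the histories for which a flip is likely. Define

$$R=\{\mathbb P(S\mid\mathcal F_{t_1})\le\tfrac12\},\qquad E=S\cup R^c.$$

Since $\mathbb P(R^c)\le2\mathbb P(S\cap R^c)$, we have $\mathbb P(E)\le2\delta$. Since $v_0$ and $R$ are $\mathcal F_{t_1}$-measurable, the definition of $R$ gives

$$\|v_0\mathbf 1_{R\cap S}\|\le\|v_0\mathbf 1_{R\cap S^c}\|=\|v\mathbf 1_{E^c}\|.$$

The variable $v'=v-v_0\mathbf 1_R$ vanishes outside $E$. In fact $v'=v\mathbf 1_E-v_0\mathbf 1_{R\cap S}$, so

$$\|v'\|\le\|v\mathbf 1_E\|+\|v\mathbf 1_{E^c}\|\le\sqrt2.$$

The martingale property gives $\langle v_0\mathbf 1_RX\rangle=0$. Using (10), we obtain

$$\begin{aligned}\langle\xi v\rangle=\langle M_{t_2}v\rangle&=\langle M_{t_1}v\rangle+\langle Xv'\rangle\\&\le\|M_{t_1}\|+\sqrt2\,\|X\mathbf 1_E\|\le\|M_{t_1}\|+\tfrac12\sqrt{q_{t_2}}.\end{aligned}$$

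Maximizing over $v$ gives $\sqrt{q_{t_2}}\le2\|M_{t_1}\|$, and (9) proves (11).

*Step 3: joining the windows.* Put $s_1=1$, and let $s_{k+1}$ be the first time $t$ with $F(t)-F(s_k)>\delta$, or $\infty$ if there is none. For $s_k\le t<s_{k+1}$, repeated use of (11) gives $\sqrt{q_t}\le A^km_0$. For such $t$ we also have $F(t)\ge(k-1)\delta$. This proves (8). ∎

Step 1 alone gives $q_t\le m_0^2+J_0^2q_{t-1}$, which is a linearized form of the bound of [7, 8]. Step 2 replaces the number of time steps by the number of flips.

The exponent in (8) cannot in general be sublinear in $F$. For $\eta=0$ one has $m(t+1)=\operatorname{erf}(J_0m(t)/\sqrt2)$ [1]. Small overlaps then grow exponentially when $J_0>\sqrt{\pi/2}$, while $F(t)\le t$.

By Theorem 1, reaching the level $\theta$ requires

$$F(t)\ge\Lambda:=\delta\Big(\frac{\log(\theta/m_0)}{\log A}-1\Big)_+.\tag{12}$$

It remains to bound the number of flips. For $\eta\ge0$ define

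$$e(t)=J_0m(t)m(t+1)+Q(t,t+1)+Q(t+1,t).$$

At $\eta=1$ this is the mean-field form of the Lyapunov function of [9]. By (5), (6) and Lemma 1,

$$0\le e(t)\le J_0+2.\tag{13}$$

**Lemma 2.** *Let $0\le\eta\le1$, $t\ge1$ and $D(t)=\sigma(t+1)-\sigma(t-1)$. Then*

$$f(t+1)^2\le\langle D(t)h(t)\rangle=\eta\,[e(t)-e(t-1)]+(1-\eta)\langle D(t)y(t)\rangle.\tag{14}$$

*Proof.* By (4) and (5),

$$\langle\sigma(s)y(t)\rangle=J_0m(s)m(t)+Q(s,t),\qquad\langle\sigma(s)U(t)\rangle=\eta\,Q(t,s).$$

Take the difference between $s=t+1$ and $s=t-1$, and put $\Delta=Q(t,t+1)-Q(t,t-1)$. This gives

$$\langle Dh\rangle=\langle Dy\rangle+\eta\Delta,\qquad e(t)-e(t-1)=\langle Dy\rangle+\Delta.$$

Eliminating $\Delta$ proves the equality in (14).

Next, $D(t)h(t)$ equals $2|h(t)|$ on the event that the spin flips, and vanishes otherwise. This event has probability $f=f(t+1)$. By (7),

$$\langle Dh\rangle=2\int_0^\infty\mathbb P(\text{flip},\ |h(t)|>u)\,du\ge2\int_0^f(f-u)\,du=f^2.\qquad∎$$

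### 4.1 Symmetric Couplings: $\eta=1$

**Theorem 2.** *Let $\eta=1$. For every $J_0$ and $m_0$,*

$$\sum_{t\ge2}f(t)^2\le J_0+2,\qquad m(t)\le m_0\,A^{1+\sqrt{(J_0+2)t}/\delta},\qquad\tau_\theta\ge\frac{\Lambda^2}{J_0+2}.$$

*In particular, for fixed $J_0$ and $\theta$, the recall time is at least of order $\log^2(1/m_0)$ as $m_0\to0$.*

*Proof.* Sum (14) over $t$ and use (13) to get the first bound. Cauchy–Schwarz then gives $F(t)\le\sqrt{(J_0+2)t}$. Insert this in (8) and (12). ∎

The bound on $m(t)/m_0$ is uniform in $m_0$, so

$$\limsup_{t\to\infty}\frac1t\log\sup_{m_0}\frac{m(t)}{m_0}\le0\qquad\text{for every }J_0.\tag{15}$$

The state $m=0$ of the symmetric network thus has no exponential instability, however strongly the pattern is stored.

An arbitrarily small change of the update rule turns slow growth into bounded growth.

**Corollary 1.** *Let $\eta=1$ and $d>0$. For $t\ge1$, add the delayed self-coupling $d\,\sigma_i(t-1)$ to the field in (2). Then*

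$$\sup_tm(t)\le m_0\,A^{1+(J_0+2)/(2d\delta)}.$$

*At every $J_0$, sufficiently small overlaps are therefore never recalled.*

*Proof.* The effective rule becomes $\sigma(t+1)=\operatorname{sgn}(h(t)+d\sigma(t-1))$. The proofs of Proposition 1, Theorem 1, (13) and the equality in (14) are unchanged. A flip now requires $-\sigma(t-1)h(t)\ge d$, so $\langle Dh\rangle\ge2df(t+1)$. Summing gives $F(t)\le(J_0+2)/(2d)$ for all $t$. Apply (8). ∎

### 4.2 Asymmetric Couplings: $\eta<1$

Weak asymmetry can produce only a small growth rate.

**Theorem 3.** *Let $0\le\eta<1$, and put*

$$\kappa=2(1-\eta)\Big(J_0+1+\sqrt{2\log\tfrac1{1-\eta}}\Big).$$

*Then $F(t)\le\sqrt{(J_0+2)t}+\kappa t$. Consequently the growth rate on the left of (15) is at most $(\kappa/\delta)\log A$, and*

$$\tau_\theta\ge\min\Big\{\frac{\Lambda^2}{4(J_0+2)},\ \frac{\Lambda}{2\kappa}\Big\}.$$

*Proof.* Let $u=\sqrt{2\log(1/(1-\eta))}$. Then $\langle(|\phi(t)|-u)_+\rangle\le e^{-u^2/2}=1-\eta$. Since $|y|\le J_0+u+(|\phi|-u)_+$, we have

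$$\langle D(t)y(t)\rangle\le2(J_0+u)f(t+1)+2(1-\eta).$$

Insert this in (14) and sum over the first $n=t-1$ steps. By (13) and Cauchy–Schwarz,

$$F(t)^2\le n(J_0+2)+2(1-\eta)^2n^2+2(1-\eta)(J_0+u)\,nF(t).$$

It follows that

$$F(t)\le\sqrt{n(J_0+2)}+\sqrt2\,(1-\eta)n+2(1-\eta)(J_0+u)n.$$

This is the stated bound on $F$. The rest follows from (8) and (12). ∎

Strong asymmetry does give exponential growth. Write $\Psi(x)=\operatorname{erf}(x/\sqrt2)$. For $J_0>\sqrt{\pi/2}$, let $m_*(J_0)$ be the positive solution of $m=\Psi(J_0m)$.

**Theorem 4.**

*(a) Let $0\le\eta\le1/8$. As long as $J_0m(s)\le1/100$ for all $s\le t$,*

$$m(t+1)\ge0.7\,J_0\,m(t).$$

*(b) Let $J_1>\sqrt{\pi/2}$ and $0<\varepsilon\le1$. There are $\eta_0>0$ and $L<\infty$, depending only on $J_1$ and $\varepsilon$, such that for all $J_0\ge J_1$, $0\le\eta\le\eta_0$ and $m_0$,*

$$|m(t)-m_*(J_0)|\le\varepsilon\qquad\text{for all }t\ge L\log(2/m_0).$$

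*Proof.* Set $\xi=1$ and $x(t)=J_0m(t)\ge0$. Let $\mathcal G_t$ be generated by $\sigma(0),\phi(0),\dots,\phi(t-1)$. Given $\mathcal G_t$, the variable $U(t)$ is fixed, and $\phi(t)$ is Gaussian with variance $\rho_t^2$. Its conditional mean $\mu(t)$ is a centred Gaussian of variance $r_t^2=1-\rho_t^2$.

(a) We first show that the noise keeps a large fresh component. The number $r_{t+1}$ is the norm of the projection of $\sigma(t+1)$ on $V_t$. It is therefore at most the norm of

$$\langle\sigma(t+1)\mid\mathcal G_t\rangle=\Psi\big((\mu(t)+x(t)+U(t))/\rho_t\big).$$

The function $\Psi$ has Lipschitz constant $\sqrt{2/\pi}<0.8$. Also $\|\Psi(\mu(t)/\rho_t)\|^2=\frac2\pi\arcsin r_t^2$, because this is the correlation of the signs of two standard Gaussians with covariance $r_t^2$. Together with (6), these facts give

$$r_{t+1}\le\sqrt{\tfrac2\pi\arcsin r_t^2}+\frac{0.8\,(x(t)+0.8\eta)}{\rho_t}.$$

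If $r_t\le0.6$ and $x(t)\le1/100$, the right side is at most $0.485+0.11<0.6$. Since $r_0=0$, we have $\rho_t\ge0.8$ throughout the stated range of times.

By the first inequality in (7),

$$m(t+1)\ge2\,\mathbb P\big(-x(t)\le\phi(t)+U(t)<0\big).$$

The conditional density of $\phi(t)$ has slope at most $1/(4\rho_t^2)$ in absolute value. Removing $U(t)$ therefore changes the probability by at most $x(t)\|U(t)\|/(4\rho_t^2)$. Hence

$$m(t+1)\ge\Psi(x(t))-\tfrac58\,\eta\,x(t).\tag{16}$$

Since $\Psi(x)\ge0.79x$ for $0\le x\le1/100$, part (a) follows.

(b) We use (16) while the overlap is small, and a cruder estimate afterwards. For any $u>0$, the signs of $h(t)$ and $y(t)$ can differ only if $|y(t)|\le u$ or $|U(t)|\ge u$. By (6), this has probability at most $u+\eta^2/u^2$. Taking $u=\eta^{2/3}$ gives, at all times,

$$|m(t+1)-\Psi(J_0m(t))|\le4\eta^{2/3}.\tag{17}$$

At $\eta=0$ the left side is zero.

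Since $J_1\Psi'(0)>1$, we can choose $\bar x\in(0,1/100]$ and $c>0$ with $J_1\Psi(\bar x)\ge(1+2c)\bar x$. Put $\bar m=\bar x/J_1$. Choose $\eta_0\le1/8$ so that

$$J_1\eta_0\le c,\qquad4\eta_0^{2/3}\le c\bar m\varepsilon.$$

Let $t_*$ be the first time at which $x(t)>\bar x$. For $t<t_*$, (16) and the concavity of $\Psi$ give $x(t+1)\ge(1+c)x(t)$. Since $x(0)\ge m_0$,

$$t_*\le1+\frac{\log(1/m_0)}{\log(1+c)}.$$

By (17), $m(t_*+1)\ge\bar m$.

The function $g(m)=\Psi(J_0m)-m$ is concave for $m\ge0$. It satisfies $g(\bar m)\ge2c\bar m$ and $g(m_*)=0$, with $\bar m<m_*<1$. Therefore

$$g(m)\ge2c\bar m\,(m_*-m)\ \ \text{on }[\bar m,m_*],\qquad g(m)\le-2c\bar m\,(m-m_*)\ \ \text{for }m\ge m_*.$$

By (17), $m(t+1)$ lies between the values at $m(t)$ of the two increasing maps $m\mapsto\Psi(J_0m)\pm c\bar m\varepsilon$. The lower map adds at least $c\bar m\varepsilon$ at $m=\bar m$ and on $[\bar m,m_*-\varepsilon]$. The upper map subtracts at least $c\bar m\varepsilon$ for $m\ge m_*+\varepsilon$. So the overlap enters $[m_*-\varepsilon,m_*+\varepsilon]$ within $1+1/(c\bar m\varepsilon)$ further steps and never leaves it. ∎

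## 5. Conclusion and Discussions

A network of this type can amplify a weak cue only by continuing to flip spins. Symmetric couplings force the flip rate to decay, so recall takes at least of order $\log^2(1/m_0)$ steps at every $J_0$. Strong asymmetry sustains the noise. For $J_0>\sqrt{\pi/2}$, small $\eta\ge0$ and a level $\theta<m_*$, the recall time is of order exactly $\log(1/m_0)$, by Theorem 4 and by (12) with $F(t)\le t$.

These results prove the acceleration by asymmetry that Singh and Dasgupta [5] observed, and show that its size is unbounded as $m_0\to0$. They also restrict the interpretation of the symmetric data. By (15), the change at $J_0=1$ is not an exponential instability. By (12), a basin containing all positive overlaps would require the number of flips per spin to diverge as $m_0\to0$. By Corollary 1, such a basin would be destroyed by any positive delayed self-coupling. There is no conflict with the data themselves, which concern $m_0\ge0.005$, because our constants are far from optimal and the bounds are informative only for much smaller overlaps.

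We have not proved that the unmodified symmetric network fails to recall sufficiently small overlaps. By Theorem 1, this would follow from a bound on $F(\infty)$ that is uniform in $m_0$, whereas Theorem 2 controls only $\sum_tf(t)^2$. We have also not determined the largest $\eta$ that permits exponential growth; the value $1/8$ comes from the method. Finally, all our statements take $N\to\infty$ first, so they do not cover a random start with $m_0$ of order $N^{-1/2}$.
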